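\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\YG}{Y_{\mathrm G}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp almost-sure asymptotics for the stochastic heat equation with arbitrary L\'evy noise}
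\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost-sure growth in time, at a fixed spatial point, of the solution to the stochastic heat equation with additive L\'evy white noise. The only assumption on the noise is that the solution exists. The countable set of observation times, the centering and the nondecreasing normalization are arbitrary. If an explicit test diverges, single jumps make the normalized solution unbounded. If it converges, the limit superior equals that of an associated Gaussian process, which is negligible in continuous time and in dimensions $d\geq3$. This removes all moment conditions from the integral and series tests of Chong and Kevei, both of which take a new form for heavy tails. As consequences, we obtain a necessary and sufficient $L\log L$ condition for the strong law of large numbers along $n^p$, a law of the iterated logarithm with a sharp threshold in $p$, and the exact condition for continuity in time.
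\end{abstract}

\section{Introduction}

Let $\dot\La$ be a L\'evy space-time white noise with L\'evy measure $\la$, and let $Y$ be the mild solution to
\begin{equation}\label{SHE}
\partial_tY(t,x)=\Delta Y(t,x)+\sigma(Y(t,x))\dot\La(t,x),\qquad Y(0,\cdot)=0,\qquad (t,x)\in(0,\infty)\times\R^d.
\end{equation}
We take $\sigma\equiv1$ unless stated otherwise. The process $Y_0(t)=Y(t,0)$ is then given by
\begin{equation}\label{eq:mild}
Y_0(t)=\int_0^t\int_{\R^d}g(t-s,y)\,\La(\dd s,\dd y),\qquad g(t,y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)}\one_{t>0}.
\end{equation}
We ask how fast $Y_0$ grows, in continuous time or along a prescribed set of times.

If the noise has mean $m$, then $\E[Y_0(t)]=mt$. Chong and Kevei \cite{CK20} discovered that jumps nevertheless destroy the strong law of large numbers (SLLN). They considered noises without Gaussian part such that, for some $\eps>0$,
\begin{equation}\label{eq:old}
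\int_\R|z|^{1+\eps}\,\la(\dd z)<\infty\qquad\text{and}\qquad\int_{|z|\leq1}\bigl|z\log|z|\bigr|\,\la(\dd z)<\infty.
\end{equation}
For nondecreasing $f$, they proved that $\limsup|Y_0(t)|/f(t)$ is $\infty$ if $\int_1^\infty\dd t/f(t)$ diverges and $0$ otherwise. They also characterized the sequences along which the SLLN survives; see \cite[Theorems 2.2 and 2.4]{CK20}. Condition \eqref{eq:old} excludes all noises of infinite mean or infinite variation, and hence every stable noise.

In this paper, we solve the problem for every noise for which \eqref{eq:mild} exists. We begin with three consequences of the general result, in which $\la\neq0$ and a Gaussian part is allowed if $d=1$. For nondecreasing $f\colon(0,\infty)\to(0,\infty)$, put
\begin{equation}\label{eq:w}
\rho(t,z)=\Bigl(\frac{|z|}{f(t)}\Bigr)^{1/d},\qquad w(t,z)=\sqrt{t\log\Bigl(1+\frac{\rho(t,z)^2}{t}\Bigr)},\qquad I(f)=\int_1^\infty\!\!\int_\R w(t,z)^d\,\la(\dd z)\,\dd t.
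\end{equation}

\begin{theoremA}\label{thm:A}
If $\int_{|z|\leq1}|z|\,\la(\dd z)=\infty$, then almost surely $Y_0$ is unbounded on the rational points of every open interval, and $I(f)=\infty$ for all $f$. Otherwise, $Y_0$ has a continuous modification, and for every nondecreasing $f$ this modification satisfies almost surely
\[
\limsup_{t\to\infty}\frac{|Y_0(t)|}{f(t)}=\begin{cases}\infty&\text{if }I(f)=\infty,\\ 0&\text{if }I(f)<\infty.\end{cases}
\]
\end{theoremA}

When $\int|z|\,\la(\dd z)<\infty$, this reduces to the test of \cite{CK20}. For $\alpha$-stable noise with $\alpha<1$, scaling shows that $I(f)$ is a constant multiple of $\int_1^\infty t^{(1-\alpha)d/2}f(t)^{-\alpha}\,\dd t$.

Along sequences, a finite mean is not enough for the SLLN, whereas the small jumps need no extra condition on $n^p$.

\begin{theoremA}\label{thm:B}
Let $t_n=n^p$ with $p>0$. If
\[
p>\frac d{d+2}\qquad\text{and}\qquad\int_{|z|>1}|z|\log|z|\,\la(\dd z)<\infty,
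\]
then $Y_0(t_n)/t_n\to m$ almost surely. In all other cases, $\limsup_{n\to\infty}|Y_0(t_n)|/t_n=\infty$ almost surely.
\end{theoremA}

For normalizations below the linear scale, the limit superior can be finite and nonzero.

\begin{theoremA}\label{thm:C}
Let $d=1$, $\int|z|^3\,\la(\dd z)<\infty$, $\varsigma^2=\Var\La([0,1]^2)$ and $t_n=n^p$. If $p>4/3$, then for both signs,
\[
\limsup_{n\to\infty}\frac{\pm(Y_0(t_n)-mt_n)}{(2t_n/\pi)^{1/4}\sqrt{\log\log t_n}}=\varsigma\quad\text{a.s.}
\]
If $p\leq4/3$, the absolute value of this ratio has an infinite limit superior almost surely.
\end{theoremA}

All three results come from one dichotomy, Theorem~\ref{thm:main}. Count the jumps that, on their own, push $|Y_0(t)|$ above $f(t)$ at some late observation time $t$. If their expected number is infinite, no centering keeps $Y_0/f$ bounded. If it is finite, the Poisson noise can be replaced by a Gaussian one without changing the limit superior.

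\medskip

Let us relate this to earlier work. To our knowledge, \cite{CK20} has remained the most general result on the growth of $Y_0$ in time. The later papers \cite{CK22,CK23,SW} treat growth in space at a fixed time, and \cite{CK22} also gives the exact condition for the existence of $Y_0$. Continuity in time was known when the small jumps have a finite moment of order less than $1$ \cite{SLB,CDH}, and local unboundedness was known for stable-like small jumps of index at least $1$ \cite{CDH}. The first part of Theorem~\ref{thm:A} closes this gap. The model for our test is Feller's theorem \cite{Feller} on sums with infinite mean.

That the jumps of a bounded infinitely divisible process must satisfy a condition of this kind is classical; see \cite{Ros}. Expected suprema of general infinitely divisible processes are described, up to constant factors and in terms of an optimal decomposition, in \cite{BM}. We do not use these results. Our proof borrows two ideas from empirical process theory: bracketing with truncation \cite{Oss,AGOZ}, and the Lindeberg comparison of smoothed maxima \cite{Cha,CCK}. What makes them applicable without moment conditions is Lemma~\ref{lem:balls}. It bounds the expected number of upcrossings of every level by the test itself. The space-time regions used for the lower bound in that lemma are adapted from \cite{CK20}.

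Section~\ref{sect:results} contains the general results and an extension to bounded $\sigma$. The proofs are in Section~\ref{sect:proofs}: the divergent case in Section~\ref{sect:div}, the convergent case in Section~\ref{sect:conv}, and the theorems in Section~\ref{sect:main}. The letter $C$ stands for finite positive constants that may differ between occurrences.

\section{Results}\label{sect:results}

Let $\mu$ be a Poisson random measure on $(0,\infty)\times\R^d\times\R$ with intensity $\nu=\dd s\,\dd y\,\la(\dd z)$, and let $W_0$ be an independent Gaussian space-time white noise. We consider
\[
\La(\dd s,\dd y)=b\,\dd s\,\dd y+v\,W_0(\dd s,\dd y)+\int_{|z|\leq1}z\,(\mu-\nu)(\dd s,\dd y,\dd z)+\int_{|z|>1}z\,\mu(\dd s,\dd y,\dd z),
\]
where $b\in\R$, $v\geq0$, and $v=0$ if $d\geq2$. The case $\la=0$ is allowed from now on. Our standing assumption is
\begin{equation}\label{eq:E}
\int_{|z|>1}(\log|z|)^{d/2}\,\la(\dd z)<\infty,\qquad\int_{|z|\leq1}\int_0^1|z|\bigl(1\wedge|z|s^{-d/2}\bigr)\,\dd s\,\la(\dd z)<\infty.
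\end{equation}
The second condition asks for integrability near $0$ of $z^2$ if $d=1$, of $z^2|\log|z||$ if $d=2$, and of $|z|^{1+2/d}$ if $d\geq3$. By \cite[Theorem 1]{CK22}, \eqref{eq:E} is necessary and sufficient for the existence of \eqref{eq:mild}. (That theorem is stated for positive jumps, but the signs play no role.) We write $\YG(t)=\iint g(t-s,y)\,W_0(\dd s,\dd y)$ if $d=1$, and $\YG=0$ otherwise.

\subsection{Additive noise}

Throughout, $f\colon(0,\infty)\to(0,\infty)$ is nondecreasing. For a countable set $T\subset(0,\infty)$, let
\[
N^\pm(T,f)=\nu\bigl(\{(s,y,z):\pm z\,g(t-s,y)>f(t)\text{ for some }t\in T\}\bigr),\qquad N=N^++N^-.
\]
If $T$ is unbounded, put $T_r=T\cap[r,\infty)$ and $\limsup_{t\in T}=\inf_r\sup_{t\in T_r}$. Other limits along $T$ are also taken as $t\to\infty$. We say that \emph{the test converges} if $N(T_r,f)<\infty$ for some $r$, and that it \emph{diverges} otherwise. The \emph{positive} and \emph{negative} tests are defined in the same way using $N^+$ and $N^-$. In the two main cases, the test is explicit.

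\begin{proposition}\label{prop:test}
\begin{enumerate}
\item Let $T=\{t_1<t_2<\cdots\}$ with $t_n\to\infty$, and put $\Delta t_n=t_n-t_{n-1}$, $t_0=0$. The test converges if and only if
\begin{equation}\label{eq:S}
\sum_{n=1}^\infty\int_\R\bigl(\Delta t_n\wedge\rho(t_n,z)^2\bigr)\,w(t_n,z)^d\,\la(\dd z)<\infty.
\end{equation}
\item If $T$ is dense in $(0,\infty)$, the test converges if and only if $I(f)<\infty$.
\end{enumerate}
For the positive or negative test, restrict $\la$ to the corresponding half-line.
\end{proposition}

Write $[x]_u=(-u)\vee(x\wedge u)$. Let $W$ be a Gaussian white noise with control measure $\nu$, independent of $W_0$ and $\mu$. We define a truncated mean and a centered Gaussian process by
\begin{align*}
a(t)&=bt+\int\bigl([z\,g(t-s,y)]_{f(t)}-z\,g(t-s,y)\one_{|z|\leq1}\bigr)\,\nu(\dd s,\dd y,\dd z),\\
G(t)&=v\YG(t)+\int[z\,g(t-s,y)]_{f(t)}\,W(\dd s,\dd y,\dd z).
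\end{align*}
Both are well defined by Lemma~\ref{lem:one}. The following is our main result.

\begin{theorem}\label{thm:main}
Let $T$ be countable and unbounded, and let $c\colon T\to\R$ be arbitrary.
\begin{enumerate}
\item If the test diverges, then $\limsup_{t\in T}|Y_0(t)-c(t)|/f(t)=\infty$ a.s. If the positive test diverges and
\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\liminf_{t\in T}\p\bigl(Y_0(t)-c(t)>-Lf(t)\bigr)=1,
\end{equation}
the same is true without the absolute value.
\item If the test converges, there is a constant $\ell\in[0,\infty]$ such that
\[
\limsup_{t\in T}\frac{|Y_0(t)-c(t)|}{f(t)}=\limsup_{t\in T}\frac{|G(t)+a(t)-c(t)|}{f(t)}=\ell\quad\text{a.s.}
\]
If in addition $\limsup_{t\in T}\Var G(t)/f(t)^2<\infty$, the same is true without the absolute values, with a constant in $[-\infty,\infty]$.
\item If the test converges and $d\geq3$, then $(Y_0(t)-a(t))/f(t)\to0$ along $T$ a.s.
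\end{enumerate}
\end{theorem}

For the SLLN, the Gaussian process can be eliminated in almost all cases. We will use the condition
\begin{equation}\label{eq:P}
\int_{|z|\leq1}|z|^\alpha\,\la(\dd z)<\infty\quad\text{for some }\alpha<1+2/d.
\end{equation}
It always holds if $d=1$, and it holds for every stable noise satisfying \eqref{eq:E}.

\begin{theorem}\label{thm:mean}
Assume that $\int_{|z|>1}|z|\,\la(\dd z)<\infty$, and let $m=b+\int_{|z|>1}z\,\la(\dd z)$. Let $T$ be countable and unbounded with $\liminf_{t\in T}f(t)/t>0$, and put $D(t)=(Y_0(t)-mt)/f(t)$.
\begin{enumerate}
\item If the positive (resp., negative) test diverges, then almost surely $\limsup_{t\in T}D(t)=\infty$ (resp., $\liminf_{t\in T}D(t)=-\infty$).
\item Suppose that the test converges. If $d=2$, suppose also that either \eqref{eq:P} holds or $\#(T\cap[1,t])\leq e^t$ for large $t$. Then $D(t)\to0$ along $T$ a.s.
\item If \eqref{eq:P} holds and the positive (resp., negative) test converges, then almost surely $\limsup_{t\in T}D(t)=0$ (resp., $\liminf_{t\in T}D(t)=0$).
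\end{enumerate}
\end{theorem}

In particular, the continuous-time theorem of \cite{CK20} needs only a first moment.

\begin{corollary}\label{cor:cont}
Assume that $\int_\R|z|\,\la(\dd z)<\infty$. The following statements, and their mirror images for negative jumps, hold almost surely as $t\to\infty$.
\begin{enumerate}
\item If $\int_1^\infty\dd t/f(t)<\infty$, then $Y_0(t)/f(t)\to0$.
\item If $\int_1^\infty\dd t/f(t)=\infty$ and $\la((0,\infty))>0$, then $\limsup Y_0(t)/f(t)=\infty$.
\item If $\la((0,\infty))=0$, then $\limsup Y_0(t)/t=m$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use two facts from \cite[Lemma 3.4]{CK20}. If $\int_1^\infty\dd t/f(t)$ converges, then $t/f(t)\to0$. If it diverges, so does $\int_1^\infty\dd t/(f(t)\vee t)$. Since $w^d\leq|z|/f(t)$, part (1) follows from Theorem~\ref{thm:A} (for $\la=0$, from $\YG(t)=o(t)$). In (2), the positive test diverges for $f(t)\vee t$ and $T=\Q\cap(0,\infty)$, so Theorem~\ref{thm:mean} (1) applies. Part (3) is Theorem~\ref{thm:mean} (3) for the same $T$, combined with the continuity of $Y_0$.
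\end{proof}

The series of \cite[Theorem 2.4]{CK20} is \eqref{eq:S} with $w(t_n,z)^d$ replaced by the larger quantity $|z|/f(t_n)$. The two are comparable unless $|z|>f(t_n)t_n^{d/2}$. If $\liminf f(t_n)/t_n>0$, the terms with this property add up to at most $C|z|\log(e+|z|)$, and they vanish for small $|z|$. So the two criteria agree under an $L\log L$ condition. Without it they differ.

\begin{example}[The earlier series test does not extend]
Let $f(t)=t$ and $t_n=2^n$. Split the sum according to whether $t_n^{1+d/2}<|z|$. Both parts are dominated by geometric series, and we obtain
\[
\sum_n\bigl(\Delta t_n\wedge\rho(t_n,z)^2\bigr)w(t_n,z)^d\leq C\bigl(|z|\wedge|z|^{1+2/d}\bigr).
\]
Thus the SLLN holds along $2^n$ for every noise with finite mean. In the series of \cite{CK20}, each $n$ with $t_n^{1+d/2}<|z|$ contributes at least $|z|/2$. That series therefore diverges unless $\int_{|z|>1}|z|\log|z|\,\la(\dd z)<\infty$.
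\end{example}

The exceptional role of $d=2$ in Theorem~\ref{thm:mean} (2) is genuine.

\begin{example}[The test converges but the SLLN fails]\label{ex:2}
Let $d=2$, $f(t)=t$, $n_j=\lceil e^{j^7}\rceil$, and
\[
\la=\sum_{j\geq1}\la_j\delta_{z_j},\qquad z_j=e^{-\ell_j},\qquad\la_j=\frac1{j^2\ell_jz_j^2}.
\]
We choose the parameters inductively. First pick $\eps_j\in(0,1)$ with $\eps_j\sum_{i<j}\la_iz_i\leq j^{-2}$. Then pick $\ell_j>\ell_{j-1}\vee n_j$ with $z_j^{1/2}\leq\eps_j/n_j$. Condition \eqref{eq:E} holds, since $\sum\la_jz_j^2\ell_j<\infty$. Let $T$ be the union of the sets $F_j=\{j+i\eps_j/n_j:1\leq i\leq n_j\}$.

The first point of $F_j$ contributes at most $j^{-2}\int z^2\,\la(\dd z)$ to \eqref{eq:S}. Each other point contributes at most
\[
\frac{\eps_j}{n_j}\sum_{i<j}\la_iz_i+j^{-2}\sum_{i\geq j}\la_iz_i^2\leq\frac3{j^2n_j}.
\]
So the test converges. For $t'<t$ in $F_j$, the part of $W$ with $z=z_j$ and $z_j<t-s<\eps_j/n_j$ enters $G(t)$ untruncated and does not enter $G(t')$. Hence
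\[
\Var(G(t)-G(t'))\geq\la_jz_j^2\int_{z_j}^{\eps_j/n_j}\frac{\dd s}{8\pi s}\geq\frac1{16\pi j^2}.
\]
Sudakov's minoration gives $\E[\max_{F_j}G]\geq C^{-1}j^{5/2}$. An almost surely bounded Gaussian process has an integrable supremum, so $G(t)/t$ is not almost surely bounded on $T$. Since $a(t)=O(t)$ by Lemma~\ref{lem:one}, Theorem~\ref{thm:main} (2) yields $\limsup_{t\in T}|Y_0(t)|/t=\infty$ a.s.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} identifies the limit superior of the absolute value in every case. For $d\leq2$ and general $(T,f)$, the answer is a Gaussian limit superior, which we evaluate only in the situations above. We also do not determine the one-sided limits in every case. For instance, we leave open the sign of the peaks when both one-sided tests diverge and \eqref{eq:tight} fails. For random walks, this question requires a separate test \cite{Eri}.
\end{remark}

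\subsection{Multiplicative noise with bounded nonlinearity}

Let $\sigma$ be Lipschitz with $0<\sigma_1\leq\sigma\leq\sigma_2<\infty$. Assume that $v=0$ and $\int_\R|z|\,\la(\dd z)<\infty$. Then \eqref{SHE} has a unique mild solution \cite[Th\'eor\`eme 1.2.1]{SLB}. In the convergent case, \cite[Theorem 2.12]{CK20} shows under \eqref{eq:old} that $Y_0/f$ stays bounded. Our method gives convergence.

\begin{theorem}\label{thm:mult}
Let $T$ be countable and unbounded with $\liminf_{t\in T}f(t)/t>0$.
\begin{enumerate}
\item If the positive (resp., negative) test diverges, then almost surely $\limsup_{t\in T}Y_0(t)/f(t)=\infty$ (resp., $\liminf_{t\in T}Y_0(t)/f(t)=-\infty$).
\item If the test converges, then along $T$,
\[
\frac1{f(t)}\Bigl(Y_0(t)-m\int_0^t\int_{\R^d}g(t-s,y)\sigma(Y(s,y))\,\dd y\,\dd s\Bigr)\longrightarrow0\quad\text{a.s.}
\]
In particular, $Y_0(t)/f(t)\to0$ a.s.\ if the noise is centered.
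\end{enumerate}
\end{theorem}

\section{Proofs}\label{sect:proofs}

Put $q=1+2/d\leq3$, and define functions of $\xi=(s,y,z)$ by
\[
h_t(\xi)=\frac{z\,g(t-s,y)}{f(t)},\qquad k_t=[h_t]_1,\qquad H_T=\sup_{t\in T}|h_t|.
\]
Thus $N(T,f)=\nu(H_T>1)$. With $X(t)=\int k_t\,\dd(\mu-\nu)$ and $Z(t)=\int k_t\,\dd W$, we have
\begin{equation}\label{eq:dec}
\frac{Y_0(t)-a(t)}{f(t)}=\frac{v\YG(t)}{f(t)}+X(t)+\int(h_t-k_t)\,\dd\mu,\qquad\frac{G(t)}{f(t)}=\frac{v\YG(t)}{f(t)}+Z(t).
\end{equation}
Everything below also applies to the restriction of $\la$ to a Borel set.

\subsection{Some technical lemmas and notation}

We use standard facts on Gaussian processes from \cite{LT}. One of them is Dudley's inequality in the following form \cite[Corollary 2.2.8]{VW}. If $Z$ is a centered Gaussian process on a finite set, with covering numbers $\mathcal C(\cdot)$ in the $L^2$-metric, then
\begin{equation}\label{eq:dudley}
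\E\bigl[\max\{|Z(t)-Z(t')|:\|Z(t)-Z(t')\|_2\leq x\}\bigr]\leq C\int_0^x\sqrt{\log\mathcal C(u)}\,\dd u.
\end{equation}
The process $\YG$ is continuous and self-similar with index $1/4$. Summing over dyadic intervals gives
\begin{equation}\label{eq:YG}
\E\Bigl[\sup_{t\geq r}\frac{|\YG(t)|}t\Bigr]\leq Cr^{-3/4},\qquad\text{and hence}\qquad\YG(t)=o(t)\quad\text{a.s.}
\end{equation}

The function $w$ has three elementary properties.
\begin{enumerate}
\item[(W1)] We have $w\leq\rho$, and $w^2\geq(\rho^2\wedge t)\log2$.
\item[(W2)] Multiplying $\rho$ by $K\geq1$ multiplies $w$ by at most $K$.
\item[(W3)] The function $t\mapsto w(t,z)^2/t$ is nonincreasing. Hence, for $0\leq t'<t$,
\[
(t-t')\,w(t,z)^d\leq C\int_{(t+t')/2}^tw(u,z)^d\,\dd u.
\]
\end{enumerate}

For a finite set $F=\{t_1<\dots<t_n\}$, put $t_0=0$, $h_0=0$, and
\[
S(F,f)=\sum_{i=1}^n\int_\R\bigl(\Delta t_i\wedge\rho(t_i,z)^2\bigr)w(t_i,z)^d\,\la(\dd z),\qquad U_F(u)=\sum_{i=1}^n\nu\bigl(|h_{t_{i-1}}|\leq u<|h_{t_i}|\bigr).
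\]
So $U_F(u)$ is the $\nu$-integral of the number of upcrossings of $u$ by $i\mapsto|h_{t_i}|$.

\begin{lemma}\label{lem:balls}
With constants depending only on $d$,
\begin{equation}\label{eq:balls}
C^{-1}S(F,f)\leq N(F,f)\leq U_F(1)\leq CS(F,f).
\end{equation}
Consequently, for $0<u\leq1$, $K\geq1$ and countable $T$,
\begin{equation}\label{eq:scale}
\nu(H_F>u)\leq U_F(u)\leq Cu^{-q}N(F,f),\qquad N(T,f)\leq CK^qN(T,Kf).
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\neq0$, and write $\rho_i=\rho(t_i,z)$ and $w_i=w(t_i,z)$. Let $E_0=\emptyset$ and
\[
E_i=\{(s,y):s>0,\ \rho_i^d\,g(t_i-s,y)>1\}.
\]
Then $N(F,f)$ and $U_F(1)$ are the $\la$-integrals of $\Leb(\bigcup_iE_i)$ and $\sum_i\Leb(E_i\setminus E_{i-1})$, respectively. This gives the middle inequality. With $\tau=t_i-s$, the point $(s,y)$ belongs to $E_i$ if and only if
\begin{equation}\label{eq:Ei}
0<\tau<t_i\qquad\text{and}\qquad|y|^2<2d\,\tau\log\frac{\rho_i^2}{4\pi\tau}.
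\end{equation}

\emph{Upper bound.} Since $\tau\mapsto\tau\log(1+\rho_i^2/\tau)$ is increasing, \eqref{eq:Ei} forces $|y|^2<2d\,w_i^2$. For fixed $y$, the function $g(\cdot,y)$ is unimodal, so $J_y=\{\tau>0:\rho_i^dg(\tau,y)>1\}$ is an interval, contained in $(0,\rho_i^2)$. If $(s,y)\in E_i\setminus E_{i-1}$, then $\tau\in J_y$ and $\tau-\Delta t_i\notin J_y$. For $i\geq2$, this is because $\rho_{i-1}\geq\rho_i$; for $i=1$, because $\tau<\Delta t_1$. Such $\tau$ form a set of measure at most $\Delta t_i\wedge\rho_i^2$. Hence $\Leb(E_i\setminus E_{i-1})\leq C(\Delta t_i\wedge\rho_i^2)w_i^d$.

\emph{Lower bound.} Let $r_i=(\rho_i^2\wedge t_i)/100$. For $\tau\in(r_i,2r_i)$, we have $\rho_i^2/(4\pi\tau)\geq3(1\vee\rho_i^2/t_i)$. So the bound on $|y|^2$ in \eqref{eq:Ei} is at least $w_i^2/50$. Put
\[
s_i=t_i-r_i=\max\bigl(t_i-\rho_i^2/100,\ 0.99\,t_i\bigr),\qquad l_i=(\Delta t_i\wedge\rho_i^2)/100\leq r_i.
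\]
Then $E_i$ contains $(s_i-l_i,s_i)\times\{|y|<w_i/10\}$. As $\rho_i$ is nonincreasing in $i$, we have $s_i-s_{i-1}\geq0.99\,\Delta t_i\geq l_i$. These cylinders are therefore disjoint, and \eqref{eq:balls} follows.

By (W2), $S(F,uf)\leq u^{-q}S(F,f)$. Applying \eqref{eq:balls} to $uf$ and to $f$ gives the first part of \eqref{eq:scale}. For the second, apply the first to $Kf$ with $u=1/K$, and let $F\uparrow T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
For (1), apply \eqref{eq:balls} to the initial segments of $T_r$. The resulting sums differ from the partial sums of a tail of \eqref{eq:S} only in the first term. Every single term is finite by \eqref{eq:E}.

For (2), \eqref{eq:balls} and (W3) give
\[
N(T_r,f)\leq C\int_{r/2}^\infty\int_\R w(t,z)^d\,\la(\dd z)\,\dd t.
\]
Conversely, let $0<r<r'<\infty$, and take finite subsets of $T\cap(r,r')$ whose mesh in $(r,r')$ tends to $0$. For fixed $z$, eventually $\Delta t_i\leq\rho_i^2$ for all $i\geq2$, and $w(\cdot,z)^d$ is Riemann integrable by (W3). Fatou's lemma yields
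\begin{equation}\label{eq:dense}
N(T\cap(r,r'),f)\geq C^{-1}\int_r^{r'}\int_\R w(t,z)^d\,\la(\dd z)\,\dd t.
\end{equation}
By (W1) and \eqref{eq:E}, the inner integral is locally bounded in $t>0$ if $\int_{|z|\leq1}|z|\,\la(\dd z)<\infty$, and it is infinite for all $t$ otherwise. So the choice of $r$ does not matter.
\end{proof}

\begin{lemma}\label{lem:one}
Let $\Phi(t)=\int(h_t^2\wedge|h_t|)\,\dd\nu$. Then
\begin{equation}\label{eq:one}
\Phi(t)\leq\int_\R\int_0^t\frac{|z|}{f(t)}\Bigl(1\wedge\frac{|z|s^{-d/2}}{f(t)}\Bigr)\,\dd s\,\la(\dd z),\qquad\int|k_t|\,\dd\nu\leq Ct\int_\R w(t,z)^d\,\la(\dd z).
\end{equation}
Under the assumptions of Theorem~\ref{thm:mean}, we have along $T$ that $\Phi(t)\to0$, $a(t)-mt=o(f(t))$, and $D(t)\to0$ in probability.
\end{lemma}

Applied to $|z|\leq1$ and $|z|>1$, respectively, the two bounds show that all terms in \eqref{eq:dec} are well defined under \eqref{eq:E}.

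\begin{proof}
The first bound follows from $g(s,y)\leq s^{-d/2}$ and $\int g(s,y)\,\dd y=1$. For the second, fix $z$. If $\rho^2\leq t$, then $\iint|h_t|\,\dd s\,\dd y=t\rho^d\leq Ctw^d$. If $\rho^2>t$, then by \eqref{eq:Ei} applied to $uf$, the set $\{(s,y):|h_t|>u\}$ has volume at most
\[
Ct\bigl(t\log(1+u^{-2/d}\rho^2/t)\bigr)^{d/2}\leq Ctw^d(1+|\log u|)^{d/2},\qquad0<u<1.
\]
Integrating over $u$ proves the claim.

Now let $f(t)\geq1\vee(t/C)$. Splitting the time integral at $s=1$ and using \eqref{eq:E}, we see that the jumps with $|z|\leq1$ contribute at most $C/f(t)+Ct/f(t)^2$ to $\Phi(t)$. The others contribute at most
\[
C\int_{|z|>1}|z|\int_0^1\bigl(1\wedge|z|(tu)^{-d/2}\bigr)\,\dd u\,\la(\dd z),
\]
which tends to $0$ by dominated convergence. Finally, $|a(t)-mt|/f(t)\leq\int(|h_t|-1)_+\,\dd\nu\leq\Phi(t)$. Also, $D(t)=v\YG(t)/f(t)+\int h_t\,\dd(\mu-\nu)$, and this integral has $L^1$-norm at most $\Phi(t)^{1/2}+2\Phi(t)$.
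\end{proof}

\subsection{The divergent case}\label{sect:div}

\begin{proposition}\label{prop:div}
Let $T$ be countable, $c\colon T\to\R$, and $V=(Y_0-c)/f$. If $N(T,f)=\infty$, then $\sup_T|V|=\infty$ a.s. If $N^+(T,f)=\infty$, then for all $L$,
\[
\p\bigl(\sup\nolimits_TV=\infty\bigr)\geq\inf_{t\in T}\p(V(t)>-L).
\]
\end{proposition}

\begin{proof}
By symmetry, we may assume that $N^+(T,f)=\infty$. Fix $K\geq1$. By \eqref{eq:scale}, the set $\{\sup_Th_t>K\}$ has infinite measure. It therefore has subsets $A$, each contained in $\{z>\eps\}$ for some $\eps>0$, of arbitrarily large finite measure $M$. For such $A$, write
\[
V(t)=V'(t)+\sum_{i=1}^{\mathcal N}h_t(\xi_i).
\]
Here $\mathcal N$ is Poisson with mean $M$, the $\xi_i$ have law $\nu(\cdot\cap A)/M$, and $V',\mathcal N,\xi_1,\xi_2,\dots$ are independent. Let $\pi_M=\max_n\p(\mathcal N=n)$, which tends to $0$ as $M\to\infty$.

Each $h_t(\xi_i)$ is nonnegative and exceeds $K$ for some $t\in T$. So given $V'$ and $(\xi_i)$, at most one value of $\mathcal N$ makes $\sup_T|V|\leq K/2$. This event thus has probability at most $\pi_M$. Letting $M\to\infty$ and then $K\to\infty$ proves the first claim.

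The total variation distance between $\mathcal N$ and $\mathcal N+1$ is $\pi_M$. Hence the law of $V$ is within $\pi_M$ of that of $V+h_\cdot(\xi_0)$, where $\xi_0$ is a further independent copy of $\xi_1$. Evaluate the latter process at the first $t$, in a fixed enumeration of $T$, with $h_t(\xi_0)>K$. This time is independent of $V$, so
\[
\p\bigl(\sup\nolimits_TV>K-L\bigr)\geq\inf_{t\in T}\p(V(t)>-L)-\pi_M.
\]
Again let $M\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{The convergent case}\label{sect:conv}

We work on a finite set $F$ and assume that, for some $\gamma\in(0,1/64]$,
\begin{equation}\label{eq:star}
\nu(H_F>u)\leq U_F(u)\leq\gamma u^{-3},\qquad0<u\leq1.
\end{equation}
No constant below depends on $F$ or $\gamma$. For later use, we allow a predictable factor $\chi(s,y,z)$ with $|\chi|\leq1$ and put
\[
X_A(t)=\int_A\chi k_t\,\dd(\mu-\nu),\qquad Z_A(t)=\int_Ak_t\,\dd W.
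\]
We omit $A$ if it is the whole space. For $\chi\equiv1$, we recover the processes in \eqref{eq:dec}.

\begin{lemma}\label{lem:cells}
Let $M\geq1$, $\nu(A)\leq M$ and $\eps\in(0,1]$. There is a partition of $F$ into at most $9M^2\eps^{-3}$ cells $P_i$ such that $O_i=\max_{t,t'\in P_i}|k_t-k_{t'}|$ satisfies $\int_AO_i\,\dd\nu\leq\eps$. Moreover, for $x\in(0,1]$,
\begin{equation}\label{eq:mod}
\E\bigl[\max\{|Z_A(t)-Z_A(t')|:\|(k_t-k_{t'})\one_A\|_{L^2(\nu)}\leq x\}\bigr]\leq Cx\sqrt{\log(eM/x)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\eps/(2M)$, $\tilde k_t=(|k_t|-\eta)_+$, and $d_l=\int|\tilde k_{t_l}-\tilde k_{t_{l-1}}|\,\dd\nu$. The total variation of a nonnegative sequence starting at $0$ is at most twice its positive variation. Therefore,
\[
\sum_ld_l\leq2\int_\eta^1U_F(u)\,\dd u\leq\eta^{-2}.
\]
Group the points $t_l$ according to the integer part of $2(d_1+\dots+d_l)/\eps$. This gives at most $1+2\eta^{-2}/\eps\leq9M^2\eps^{-3}$ cells. On each of them, the oscillation of $\tilde k$ has $\nu$-integral at most $\eps/2$. Since $k_t$ has the sign of $z$ for all $t$, the function $O_i$ exceeds this oscillation by at most $\eta$. So $\int_AO_i\,\dd\nu\leq\eps/2+\eta M=\eps$.

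As $O_i\leq1$, the choice $\eps=u^2$ gives $\mathcal C(u)\leq9M^2u^{-6}$ for $Z_A$. Now \eqref{eq:mod} follows from \eqref{eq:dudley}.
\end{proof}

We sort the jumps by their largest effect on $F$. Let $J\geq1$ be the largest integer with $8^J\leq\gamma^{-1/2}$, so that $2^{-J}\leq2\gamma^{1/6}$. Put
\[
A_*=\{H_F>2^{-J}\},\qquad A_j=\{2^{-j-1}<H_F\leq2^{-j}\},\quad j\geq J,
\]
and write $X_j=X_{A_j}$ and $Z_j=Z_{A_j}$. For each $t\in F$, we have $X(t)=X_{A_*}(t)+\sum_{j\geq J}X_j(t)$ in $L^2$, and likewise for $Z$.

\begin{lemma}\label{lem:layers}
We have $\E[\max_F|X_{A_*}|]+\E[\max_F|Z_{A_*}|]\leq C\gamma^{1/8}$. For each $j\geq J$, there is a partition $P_1,\dots,P_{n_j}$ of $F$ with $\log(2n_j)\leq Cj$, and points $t^i\in P_i$, such that
\begin{equation}\label{eq:disc}
\E\Bigl[\max_i\max_{t\in P_i}|X_j(t)-X_j(t^i)|\Bigr]+\E\Bigl[\max_i\max_{t\in P_i}|Z_j(t)-Z_j(t^i)|\Bigr]\leq Cj2^{-j}.
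\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:star}, $\nu(A_*)\leq\gamma^{1/2}$. The first claim follows from $|X_{A_*}|\leq\mu(A_*)+\nu(A_*)$, from $\E|Z_{A_*}(t_1)|\leq\gamma^{1/4}$, and from \eqref{eq:mod} with $M=1$ and $x=\gamma^{1/4}$.

Next, apply Lemma~\ref{lem:cells} to $A_j$ with $M=8^{j+1}$ and $\eps=2^{-j}$. On $A_j$, we have $O_i\leq2^{-j}$. Thus $\|O_i\one_{A_j}\|_{L^2(\nu)}\leq2^{-j}$, and \eqref{eq:mod} bounds the Gaussian term. The Poisson term is at most $2^{-j}+\E[\max_i\int_{A_j}O_i\,\dd\mu]$. Since
\[
\E\Bigl[\exp\Bigl(2^j\int_{A_j}O_i\,\dd\mu\Bigr)\Bigr]=\exp\Bigl(\int_{A_j}(e^{2^jO_i}-1)\,\dd\nu\Bigr)\leq e^2,
\]
Jensen's inequality bounds the expected maximum by $2^{-j}(2+\log n_j)$.
\end{proof}

\begin{proposition}\label{prop:comp}
Assume \eqref{eq:star}.
\begin{enumerate}
\item If $\alpha\in[1,2)$ and $\max_F\int|k_t|^\alpha\,\dd\nu\leq K$, then
\[
\E[\max\nolimits_F|X|]+\E[\max\nolimits_F|Z|]\leq C_{\alpha,K}\,\gamma^{(2-\alpha)/24}.
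\]
\item Let $\chi\equiv1$ and $\max_F\int k_t^2\,\dd\nu\leq K$. For $x\in\R^F$, let $\mathcal M(x)$ denote either $\max_Fx$ or $\max_F|x|$. Then for all $\varphi\in C_b^3(\R)$ and $c\in\R^F$,
\[
\bigl|\E[\varphi(\mathcal M(X+c))]-\E[\varphi(\mathcal M(Z+c))]\bigr|\leq C_{\varphi,K}\,\gamma^{1/48}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\int_{A_j}k_t^2\,\dd\nu\leq K2^{-(2-\alpha)j}$. Take $\theta=\pm2^{(1-\alpha/2)j}$, so that $|\theta\chi k_t|\leq1$ on $A_j$. The exponential supermartingale of the Poisson integral and the inequality $e^x-1-x\leq x^2$ for $|x|\leq1$ give $\E[e^{\theta X_j(t)}]\leq e^K$. Hence
\[
\E\bigl[\max\nolimits_i|X_j(t^i)|\bigr]\leq2^{-(1-\alpha/2)j}(K+\log(2n_j)).
\]
The same bound holds for $Z_j$. Add the bounds of Lemma~\ref{lem:layers} and sum over $j\geq J$.

(2) By Lemma~\ref{lem:layers}, we can discard $A_*$ at a cost of $C\gamma^{1/8}$. We then replace $X_j$ by $Z_j$ for one $j$ at a time. All these processes are independent, and the tails of both series tend to $0$ in $L^2$. After conditioning on the other terms, it therefore suffices to show that, uniformly in $R\in\R^F$,
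\begin{equation}\label{eq:swap}
\bigl|\E[\varphi(\mathcal M(R+X_j))]-\E[\varphi(\mathcal M(R+Z_j))]\bigr|\leq Cj2^{-j/4}.
\end{equation}
Indeed, $\sum_{j\geq J}j2^{-j/4}\leq C2^{-J/8}\leq C\gamma^{1/48}$.

Let $\epsilon$ range over $\{1\}$ or $\{-1,1\}$, according to the meaning of $\mathcal M$. Put $R_{i,\epsilon}=\max_{t\in P_i}\epsilon R(t)$, $\beta=2^{j/4}$, and
\[
\mathcal M_\beta(x)=\frac1\beta\log\sum_{i,\epsilon}e^{\beta(\epsilon x_i+R_{i,\epsilon})},\qquad\Psi=\varphi\circ\mathcal M_\beta,\qquad x\in\R^{n_j}.
\]
The function $\mathcal M_\beta$ is within $\beta^{-1}\log(2n_j)\leq Cj2^{-j/4}$ of $\max_{i,\epsilon}(\epsilon x_i+R_{i,\epsilon})$. By \eqref{eq:disc}, it remains to compare the expectations of $\Psi$ at the vectors $(X_j(t^i))_i$ and $(Z_j(t^i))_i$.

Let $\pi_{i,\epsilon}(x)$ be the probability weights proportional to the summands in $\mathcal M_\beta(x)$. The first three derivatives of $\mathcal M_\beta$ in a direction $\kappa$ are the mean, $\beta$ times the variance, and $\beta^2$ times the third central moment of $\epsilon\kappa_i$ under these weights. By the chain rule and H\"older's inequality,
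\[
|D^3\Psi(x)[\kappa,\kappa,\kappa]|\leq C\beta^2\sum_{i,\epsilon}\pi_{i,\epsilon}(x)|\kappa_i|^3.
\]
For $\xi\in A_j$, let $\kappa=\kappa(\xi)=(k_{t^i}(\xi))_i$. Then $\beta|\kappa|_\infty\leq1$, so $\pi_{i,\epsilon}(x+u\kappa)\leq e^2\pi_{i,\epsilon}(x)$ for $u\in[0,1]$.

For $\theta\in[0,1]$, let $V_\theta$ be the sum of two independent integrals of $\kappa$ over $A_j$. The first is with respect to a compensated Poisson measure of intensity $\theta\nu$, and the second is with respect to a Gaussian white noise with control measure $(1-\theta)\nu$. Then $V_1$ and $V_0$ have the laws of the two vectors to be compared. The generators of the corresponding L\'evy processes give
\[
\frac{\dd}{\dd\theta}\E[\Psi(V_\theta)]=\E\int_{A_j}\Bigl(\Psi(V_\theta+\kappa)-\Psi(V_\theta)-D\Psi(V_\theta)[\kappa]-\tfrac12D^2\Psi(V_\theta)[\kappa,\kappa]\Bigr)\,\dd\nu.
\]
By Taylor's formula, the absolute value of this derivative is at most
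\[
C\beta^2\,\E\Bigl[\sum_{i,\epsilon}\pi_{i,\epsilon}(V_\theta)\int_{A_j}|k_{t^i}|^3\,\dd\nu\Bigr]\leq C\beta^22^{-j}K=CK2^{-j/2}.
\]
This proves \eqref{eq:swap}.
\end{proof}

\begin{corollary}\label{cor:conv}
Let $T$ be countable and unbounded, and suppose that the test converges. Then $N(T_r,f)\to0$, and for large $r$, \eqref{eq:star} holds for all finite $F\subset T_r$ with $\gamma=\gamma_r\to0$. Almost surely, $\int|h_t-k_t|\,\dd\mu=0$ for all large $t\in T$. If moreover
\begin{equation}\label{eq:alpha}
\limsup_{t\in T}\int|k_t|^\alpha\,\dd\nu<\infty\quad\text{for some }\alpha\in[1,2),
\end{equation}
then $X(t)\to0$ and $Z(t)\to0$ along $T$ a.s.
\end{corollary}

\begin{proof}
Since $f$ is nondecreasing, $h_t\to0$ pointwise. So the sets $\{H_{T_r}>1\}$ decrease to the empty set, and their measures, being eventually finite, tend to $0$. By \eqref{eq:scale}, we can take $\gamma_r=CN(T_r,f)+1/r$. Almost surely, $\mu(H_{T_r}>1)=0$ for large $r$, and $h_t=k_t$ outside this set for $t\in T_r$. Under \eqref{eq:alpha}, Proposition~\ref{prop:comp} (1) with $F\uparrow T_r$ shows that $\sup_{T_r}(|X|+|Z|)\to0$ in $L^1$. The convergence is almost sure by monotonicity in $r$.
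\end{proof}

\subsection{Proof of the main results}\label{sect:main}

Unless stated otherwise, $\chi\equiv1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:div} applied to the sets $T_r$.

For (2), let $\Sigma(t)^2=\Var G(t)/f(t)^2$, and assume first that $\limsup_{t\in T}\Sigma(t)<\infty$. Let $M_r$ and $M_r'$ be the suprema over $T_r$ of $(Y_0-c)/f$ and $(G+a-c)/f$, taken both with or both without absolute values. Let $\varphi\in C^3(\R)$ be constant near $-\infty$ and near $+\infty$. Condition on $\YG$, apply Proposition~\ref{prop:comp} (2) with the shift $(v\YG+a-c)/f$, and let $F\uparrow T_r$. By \eqref{eq:dec} and Corollary~\ref{cor:conv},
\[
|\E[\varphi(M_r)]-\E[\varphi(M_r')]|\leq C\gamma_r^{1/48}+2\|\varphi\|_\infty N(T_r,f)\longrightarrow0.
\]
Hence $\lim M_r$ and $\lim M_r'$ have the same law on $[-\infty,\infty]$.

The integrands that define $G(t)/f(t)$ are eventually bounded in $L^2$ and tend to $0$ pointwise, so they tend to $0$ weakly. Expand $(W_0,W)$ in an orthonormal basis. Any finite number of the independent coordinates then contributes $o(1)$ to $G(t)/f(t)$. By Kolmogorov's zero-one law, $\lim M_r'$ is almost surely constant. So $\lim M_r$ equals the same constant.

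Now suppose that $\Sigma(t_n)\to\infty$ for some $t_n\to\infty$ in $T$. The variable $(v\YG(t_n)/f(t_n)+X(t_n))/\Sigma(t_n)$ is centered, has variance $1$, and is infinitely divisible with L\'evy measure supported in $[-1/\Sigma(t_n),1/\Sigma(t_n)]$. It thus converges in law to a standard normal variable. By \eqref{eq:dec} and Corollary~\ref{cor:conv}, $|Y_0(t_n)-c(t_n)|/f(t_n)\to\infty$ in probability. The same is true for the Gaussian expression, so the claim holds with $\ell=\infty$.

For (3), note that $q<2$ and $v=0$. For $\alpha\in(q,2)$ and $t\in T_r$, \eqref{eq:scale} gives
\[
\int|k_t|^\alpha\,\dd\nu=\int_0^1\alpha u^{\alpha-1}\nu(|h_t|>u)\,\dd u\leq CN(T_r,f).
\]
So \eqref{eq:alpha} holds, and Corollary~\ref{cor:conv} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $\int_{|z|\leq1}|z|\,\la(\dd z)=\infty$. Then the right-hand side of \eqref{eq:dense} is infinite for every $f$ and every interval. The claims follow from Proposition~\ref{prop:div} with $f\equiv1$.

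From now on, assume that $m_\eps=\int_{|z|\leq\eps}|z|\,\la(\dd z)<\infty$, and let $b_0=b-\int_{|z|\leq1}z\,\la(\dd z)$. Then
\begin{equation}\label{eq:fv}
Y_0(t)=b_0t+v\YG(t)+\int z\,g(t-s,y)\,\dd\mu.
\end{equation}
The last term is a series of continuous functions of $t$, since no atom of $\mu$ has $y=0$. We show that it converges absolutely and uniformly on $[0,R)$ for every $R$.

Among the atoms with $|z|>\eps$ and $s\leq R$, only finitely many have $|y|^2\leq2dR$. For the others, $g(t-s,y)\leq g(R,y)$ for $t\leq R$. The sum of $|z|g(R,y)$ over these atoms is finite almost surely by \eqref{eq:E}, because $\int(1\wedge|z|g(R,y))\,\dd y\leq C(\log(e+|z|))^{d/2}$.

It remains to control $P_\eps(t)=\int_{|z|\leq\eps}|z|g(t-s,y)\,\dd\mu$. Restrict $\la$ to $[-\eps,\eps]$, and take $f\equiv1$ and $\chi=\operatorname{sgn}z$. For finite $F\subset(0,R)$ and $t\in F$, both $S(F,1)$ and $\int|k_t|\,\dd\nu$ are at most $Rm_\eps$, which tends to $0$ with $\eps$. On the event $\{\mu(H_F>1)=0\}$, we have $P_\eps(t)=X(t)+\int|k_t|\,\dd\nu$. By Lemma~\ref{lem:balls} and Proposition~\ref{prop:comp} (1), the supremum of $P_\eps$ over $\Q\cap(0,R)$ tends to $0$ in probability, and hence almost surely by monotonicity. As $P_\eps$ is lower semicontinuous, this is also its supremum over $(0,R)$. So \eqref{eq:fv} defines a continuous modification.

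Let $T$ consist of the positive rationals and the discontinuity points of $f$. Then the limit superior of $|Y_0|/f$ along $T$ equals the one in continuous time. If $I(f)=\infty$, it is infinite by Proposition~\ref{prop:test} and Theorem~\ref{thm:main} (1).

If $I(f)<\infty$, then (W3) with $t'=0$ gives $t\int w(t,z)^d\,\la(\dd z)\to0$. By \eqref{eq:one}, $\int|k_t|\,\dd\nu\to0$. Since $\la\neq0$ and $w$ increases in $|z|$, we also have $t\,w(t,z_0)^d\to0$ for some $z_0\neq0$. By (W1), this implies $t/f(t)\to0$. Therefore $a(t)=b_0t+f(t)\int k_t\,\dd\nu=o(f(t))$. Now \eqref{eq:dec}, \eqref{eq:YG} and Corollary~\ref{cor:conv} with $\alpha=1$ give $Y_0(t)/f(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By symmetry, we only treat the limit superior in (1) and (3). Part (1) follows from Theorem~\ref{thm:main} (1), since Lemma~\ref{lem:one} implies \eqref{eq:tight} for $c(t)=mt$.

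(2) We have $a(t)-mt=o(f(t))$, so the case $d\geq3$ is Theorem~\ref{thm:main} (3). For $d\leq2$, by Theorem~\ref{thm:main} (2) and \eqref{eq:YG}, it suffices to show that $Z(t)\to0$. The part of $Z$ with $|z|>1$ tends to $0$ by Corollary~\ref{cor:conv}, because $\int_{|z|>1}|k_t|\,\dd\nu\leq Ct/f(t)$. Let $Z'$ be the part with $|z|\leq1$.

If $d=1$, we use that $|k_t-k_{t'}|\leq|h_t-h_{t'}|$ and $|k_t|\leq|h_t|$. The Sudakov--Fernique inequality gives
\[
\E\Bigl[\sup_{T_r}|Z'|\Bigr]\leq2\,\E\Bigl[\sup_{t\in T_r}\Bigl|\int_{|z|\leq1}h_t\,\dd W\Bigr|\Bigr].
\]
The process on the right has the law of a multiple of $\YG/f$, so this tends to $0$ by \eqref{eq:YG}.

If $d=2$ and \eqref{eq:P} holds, we may assume that $\alpha\in[1,2)$. Then $\int_{|z|\leq1}|h_t|^\alpha\,\dd\nu\leq Ct^{2-\alpha}/f(t)^\alpha$ stays bounded, and Corollary~\ref{cor:conv} applies. If $d=2$ and $\#(T\cap[1,t])\leq e^t$, then \eqref{eq:one} and \eqref{eq:E} give, for large $t\in T$,
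\[
\Var Z'(t)\leq\frac1{f(t)^2}\int_{|z|\leq1}z^2\Bigl(1+\log\frac{tf(t)}{|z|}\Bigr)\,\la(\dd z)\leq\frac{C\log t}{t^2}.
\]
The Gaussian tail bound and the Borel--Cantelli lemma yield $Z'(t)\to0$.

(3) Since $D(t)\to0$ in probability, $\limsup_{t\in T}D(t)\geq0$. By (2), the Gaussian part and the compensated positive jumps contribute $o(f(t))$ to $Y_0(t)-mt$. The compensated jumps with $z<-K$ contribute at most $t\int_{z<-K}|z|\,\la(\dd z)$, which is an arbitrarily small multiple of $t$ if $K$ is large. The remaining jumps contribute $-Q(g_t)$, where
\[
g_t(s,y)=g(t-s,y)\one_{s>0},\qquad Q(\phi)=\int_{-K\leq z<0}|z|\,\phi(s,y)\,\dd(\mu-\nu).
\]
So it suffices to prove that $\liminf_{t\in T}Q(g_t)/t\geq0$ a.s.

We may assume that $\alpha\in(1,2]$ and $\alpha<q$ in \eqref{eq:P}. Write $\|\cdot\|_\alpha$ for the norm in $L^\alpha(\dd s\,\dd y)$. The map $Q$ is continuous in probability with respect to this norm. For $\phi\geq0$, the inequality $e^{-x}-1+x\leq x^\alpha$ for $x\geq0$ gives $\E[e^{-Q(\phi)/\|\phi\|_\alpha}]\leq C$. Hence
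\begin{equation}\label{eq:lower}
\p\bigl(Q(\phi)<-x\|\phi\|_\alpha\bigr)\leq Ce^{-x},\qquad x>0.
\end{equation}
The function $g(s+1,y)-g(s,y)$ lies in $L^\alpha(\R\times\R^d)$, because $\int g(s,y)^\alpha\,\dd y=Cs^{-(\alpha-1)d/2}$ and $\int|\partial_sg(s,y)|^\alpha\,\dd y=Cs^{-\alpha-(\alpha-1)d/2}$. By scaling,
\[
\|g_t-g_{t'}\|_\alpha\leq C|t-t'|^\delta,\qquad t,t'\geq0,\qquad\delta=\frac{1-(\alpha-1)d/2}{\alpha}\in(0,1).
\]

For a closed dyadic interval $B$, let $g_B=\inf_{t\in B}g_t$. By unimodality, the infimum is attained at one of the two endpoints, so $\|g_t-g_B\|_\alpha\leq C|B|^\delta$ for $t\in B$. If $B'$ is the parent of $B$, then $g_B-g_{B'}$ is \emph{nonnegative} with norm at most $C|B|^\delta$. Apply \eqref{eq:lower} with $x=j+2\log n$ to the $2^j$ intervals $B\subset[n,n+1]$ of length $2^{-j}$. Since $\sum_{n,j}2^je^{-j}n^{-2}<\infty$, almost surely, for all large $n$ and all such $B$ with $j\geq1$,
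\[
Q(g_{[n,n+1]})\geq-Cn^\delta\log n,\qquad Q(g_B-g_{B'})\geq-C2^{-\delta j}(j+\log n).
\]
For $t\in T\cap[n,n+1]$, sum these bounds along nested intervals shrinking to $t$. As $T$ is countable, we obtain $Q(g_t)\geq-Cn^\delta\log n$ for all such $t$ simultaneously. The right-hand side is $o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $f(t)=t$ and $\theta=p+(p-1)d/2$, so that $\theta>0$ if and only if $p>d/(d+2)$. Since $\Delta t_n$ is of order $n^{p-1}$, (W1) shows that the $n$th integrand in \eqref{eq:S} is at most a constant times
\[
\frac{|z|}n\Bigl(1\wedge\Bigl(\frac{|z|}{n^\theta}\Bigr)^{2/d}\Bigr).
\]
It is also at least a constant times this quantity when $n^{\theta+d/2}\geq|z|$.

If $\theta\leq0$, the sum over $n$ diverges for every $z\neq0$. If $\theta>0$, the sum is at most $C|z|^q$ for $|z|\leq1$ and at most $C|z|\log(e|z|)$ for $|z|>1$. For large $|z|$, the terms with $|z|^{1/(\theta+d/2)}\leq n\leq|z|^{1/\theta}$ alone add up to at least $C^{-1}|z|\log|z|$. In view of \eqref{eq:E}, the test converges exactly under the two stated conditions. Now apply Theorem~\ref{thm:mean} (2) or Theorem~\ref{thm:main} (1).
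\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $f(t)=(2t/\pi)^{1/4}\sqrt{\log\log t}$ for $t\geq16$, extended by a constant to $t<16$. If $p\leq4/3$, then for each $z\neq0$ and large $n$, the $n$th integrand in \eqref{eq:S} is at least a positive multiple of $n^{-1}(\log\log n)^{-3/2}$. So Theorem~\ref{thm:main} (1) applies.

If $p>4/3$, the series is at most $\int|z|^3\,\la(\dd z)\sum_nf(t_n)^{-3}<\infty$. The process $\bar G(t)=v\YG(t)+\int z\,g(t-s,y)\,\dd W$ has the law of $\varsigma\YG$, and $\Var G(t)\leq\Var\bar G(t)=O(\sqrt t)=o(f(t)^2)$. Truncation only takes place when $t-s<\rho(t,z)^2=z^2/f(t)^2$. Hence
\[
|a(t)-mt|\leq\frac1{f(t)^2}\int|z|^3\,\la(\dd z),\qquad\Var(\bar G(t)-G(t))\leq\frac C{f(t)}\int|z|^3\,\la(\dd z).
\]
By the Borel--Cantelli lemma, $\bar G(t_n)-G(t_n)=o(f(t_n))$ a.s. By Theorem~\ref{thm:main} (2), applied to $\La$ and to $-\La$, it remains to show that $\limsup_n\YG(t_n)/f(t_n)=1$ a.s.

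In continuous time, this is \cite[Theorem B]{CK20}. Moreover, $\Var(\YG(t)-\YG(t'))\leq C|t-t'|^{1/2}$. Dudley's inequality, Gaussian concentration and the Borel--Cantelli lemma therefore give, almost surely,
\[
\sup_{t\in[t_{n-1},t_n]}|\YG(t)-\YG(t_n)|=O\bigl((\Delta t_n)^{1/4}\sqrt{\log n}\bigr)=o(t_n^{1/4}).
\]
As $f(t_{n-1})/f(t_n)\to1$, the limit superior along $(t_n)$ is also $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
(1) As in \cite{CK20}, we compare with an additive equation. With $b_0$ as in \eqref{eq:fv},
\[
Y_0(t)\geq-\sigma_2|b_0|t+\sigma_1\int_{z>0}z\,g(t-s,y)\,\dd\mu+\sigma_2\int_{z<0}z\,g(t-s,y)\,\dd\mu.
\]
The right-hand side solves an additive equation whose noise has a finite mean. If the positive test for $\la$ diverges, then by \eqref{eq:scale} so does the one for this noise. Apply Theorem~\ref{thm:mean} (1), and use that $t/f(t)$ stays bounded along $T$. The limit inferior is symmetric.

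(2) With $\chi=\sigma(Y(s,y))/\sigma_2$, the expression in the theorem equals
\[
\sigma_2\Bigl(X(t)+\int\chi\,(h_t-k_t)\,\dd\mu-\int\chi\,(h_t-k_t)\,\dd\nu\Bigr).
\]
Since $\int|k_t|\,\dd\nu\leq Ct/f(t)$, the first two terms tend to $0$ by Corollary~\ref{cor:conv}. The third is bounded by $\Phi(t)$, which tends to $0$ by Lemma~\ref{lem:one}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGOZ} N.~T. Andersen, E.~Gin\'e, M.~Ossiander, and J.~Zinn. The central limit theorem and the law of iterated logarithm for empirical processes under local conditions. \emph{Probab. Theory Related Fields}, 77:271--305, 1988.

\bibitem{BM} W.~Bednorz and R.~Martynek. The suprema of infinitely divisible processes. \emph{Ann. Probab.}, 50, 2022. arXiv:2008.09876.

\bibitem{Cha} S.~Chatterjee. A simple invariance theorem. arXiv:math/0508213, 2005.

\bibitem{CCK} V.~Chernozhukov, D.~Chetverikov, and K.~Kato. Gaussian approximation of suprema of empirical processes. \emph{Ann. Statist.}, 42:1564--1597, 2014.

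\bibitem{CDH} C.~Chong, R.~C. Dalang, and T.~Humeau. Path properties of the solution to the stochastic heat equation with L\'evy noise. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 7:123--168, 2019.

\bibitem{CK20} C.~Chong and P.~Kevei. The almost-sure asymptotic behavior of the solution to the stochastic heat equation with L\'evy noise. \emph{Ann. Probab.}, 48:1466--1494, 2020. Numbering as in arXiv:1811.00326.

\bibitem{CK22} C.~Chong and P.~Kevei. Extremes of the stochastic heat equation with additive L\'evy noise. \emph{Electron. J. Probab.}, 27, 2022. Numbering as in arXiv:2203.06057.

\bibitem{CK23} C.~Chong and P.~Kevei. A landscape of peaks: The intermittency islands of the stochastic heat equation with L\'evy noise. \emph{Ann. Probab.}, 51:1449--1501, 2023.

\bibitem{Eri} K.~B. Erickson. The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.}, 185:371--381, 1973.

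\bibitem{Feller} W.~Feller. A limit theorem for random variables with infinite moments. \emph{Amer. J. Math.}, 68:257--262, 1946.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Oss} M.~Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.}, 15:897--919, 1987.

\bibitem{Ros} J.~Rosi\'nski. On path properties of certain infinitely divisible processes. \emph{Stochastic Process. Appl.}, 33:73--87, 1989.

\bibitem{SLB} E.~Saint Loubert Bi\'e. \'Etude d'une EDPS conduite par un bruit poissonnien. \emph{Probab. Theory Related Fields}, 111:287--321, 1998.

\bibitem{SW} Y.~Shiozawa and J.~Wang. Spatial asymptotic behaviors of fractional stochastic heat equations driven by additive L\'evy white noise. arXiv:2405.11291, 2024.

\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

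\end{thebibliography}
\end{document}
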